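\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
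\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Log canonical thresholds on arbitrary normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Log canonical thresholds on $\QQ$-Gorenstein varieties are rational
numbers, and Hacon, McKernan and Xu \cite{HMX} proved that they satisfy
the ascending chain condition. We show here that both statements hold
on normal complex varieties with no Cartier hypothesis at all.

We begin by recalling how the invariants are defined in this
generality. In their study of syzygies, Lazarsfeld, Lee and Smith
\cite{LLS} attached to a normal variety $X$ an ideal $\sigma(X)$, the
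sum of the multiplier ideals of the pairs $(X,G)$ over all boundaries
$G$. This is the multiplier ideal of $X$ in the theory of de Fernex and
Hacon \cite{dFH}. Log discrepancies are obtained in the same way, by
optimizing over the boundary. Let $X$ be a normal affine variety,
$\Delta$ an effective $\RR$-divisor, and $P$ a prime divisor over $X$.
Writing $A$ for the usual log discrepancy, set
\[
a(P;X,\Delta)=\sup\big\{A_{X,\Delta+G}(P)\ :\ G\ge 0,\
K_X+\Delta+G \text{ is $\RR$-Cartier}\big\}.
\]
We call $(X,\Delta)$ \emph{potentially log canonical} if
$a(P;X,\Delta)\ge0$ for every $P$. For an isolated singularity with
$\Delta=0$, this says that the volume of Boucksom, de Fernex and Favre
\cite{BdFF} vanishes. Given such a pair and an effective
$\RR$-divisor $D\neq0$, put
\[
\lct(X,\Delta;D)=\sup\{t\ge 0\ :\ (X,\Delta+tD)
\text{ is potentially log canonical}\}.
\]
When $K_X+\Delta$ and $D$ are $\RR$-Cartier this is the ordinary
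threshold. The definitions are local, so nothing is lost by taking $X$
affine.

In general no single boundary or resolution computes these invariants.
Discrepancies and jumping numbers can be irrational \cite{Urb}, and
irrational discrepancies occur even on potentially log canonical
varieties (Example \ref{ex}). Moreover such a variety need not carry any
log canonical boundary \cite{Zha}. Nevertheless, the loss of potential
log canonicity as the coefficients move is always witnessed by an
ordinary pair.

\begin{theoremalpha}\label{thmA}
Let $X$ be a normal affine variety, and let $\Delta,\Delta'$ be
$\RR$-divisors with coefficients in $[0,1]$ and
$\Supp\Delta'\subseteq\Supp\Delta$. Assume that $(X,\Delta)$ is
potentially log canonical and that $(X,\Delta')$ is not. Then there are
a projective birational morphism $Y\to X$, with $Y$ $\QQ$-factorial,
and a reduced divisor $E$ on $Y$ such that
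\[
(Y,E+\Delta_Y)\ \text{is log canonical},\qquad
(Y,E+\Delta'_Y)\ \text{is not}.
\]
Here $\Delta_Y$ and $\Delta'_Y$ are the strict transforms, with any
components of $E$ removed.
\end{theoremalpha}

Given $I\subseteq[0,1]$ with $0,1\in I$, and $J\subseteq\RR_{>0}$, let
$\LCT_n(I,J)$ be the set of ordinary thresholds $\lct(Y,B;M)$, where
$(Y,B)$ is a log canonical pair of dimension $n$ with coefficients in
$I$, and $M\ne 0$ is $\RR$-Cartier with coefficients in $J$.

\begin{corollaryalpha}\label{corB}
Let $(X,\Delta)$ be potentially log canonical of dimension $n$, with
the coefficients of $\Delta$ in $I$ and those of $D$ in $J$. Then
$\lct(X,\Delta;D)$ lies in the closure of $\LCT_n(I,J)$. In particular:
\begin{enumerate}
\item[(i)] If $I$ and $J$ satisfy the descending chain condition, these
thresholds satisfy the ascending chain condition.
\item[(ii)] If $\Delta$ and $D$ are $\QQ$-divisors, then
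$\lct(X,\Delta;D)$ is rational.
\item[(iii)] If $I=\frac1r\ZZ\cap[0,1]$ and $J=\NN$, then
$\lct(X,\Delta;D)\in\LCT_n(I,\NN)$.
\end{enumerate}
\end{corollaryalpha}

There is also a global statement. Following Choi and Park \cite{CP},
say that a projective pair $(X,\Delta)$ is \emph{globally potentially
log canonical} if $-(K_X+\Delta)$ is pseudo-effective and its
asymptotic order of vanishing along each divisor $P$ over $X$ is at
most $A_{X,\Delta}(P)$. A definition that needs no Cartier hypothesis
is given in \S3.

\begin{corollaryalpha}\label{corC}
Let $X$ be a normal projective variety of dimension $n$, let
$(X,\Delta)$ be globally potentially log canonical with coefficients in
$I$, and let $D\neq 0$ have coefficients in $J$. Then
\[
\sup\{t\ :\ (X,\Delta+tD)\text{ is globally potentially log canonical}\}
\]
lies in the closure of $\LCT_{n+1}(I,J)$. In particular,
\textnormal{(i)} and \textnormal{(ii)} hold for these thresholds.
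\end{corollaryalpha}

The global thresholds were introduced by Choi and Jang \cite{CJ}. The
closest earlier results are their ascending chain condition and that of
Han, Liu and Shokurov \cite{HLS} for $\RR$-complementary thresholds. To
our knowledge these require $X$ to be of Fano type, which in the local
setting means $\sigma(X)=\OO_X$. Under that hypothesis one can run a
minimal model program for any divisor. Our argument follows the method
of rounding up coefficients used by Birkar \cite{Bir} and in \cite{HLS}.
The new ingredient, Proposition \ref{main.prop}, supplies enough of the
minimal model program when the hypothesis fails.

It was asked in \cite{LLS} how $\sigma(X)$ compares with test ideals in
characteristic $p$. We do not settle that question, nor the related
conjecture that singularities of strongly $F$-regular type have
$\sigma(X)=\OO_X$; see \cite{AA} and \cite{CKT} for recent work.

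In \S1 we express $a(P;X,\Delta)$ in terms of a graded sequence of
ideals and state the results that we quote. Theorem \ref{thmA} is
proved in \S2. The corollaries, two further applications and an example
occupy \S3.

\section{Log Discrepancies on Normal Varieties}

This section is preparatory, and its contents are essentially known.
All varieties are normal and quasi-projective over $\CC$. We abbreviate
log canonical to lc.

Let $V$ be a $\QQ$-factorial klt variety. The log discrepancy $A=A_V$
extends to a homogeneous, lower semicontinuous function on the space of
real valuations of $\CC(V)/\CC$ having a center on $V$, with the
topology of pointwise convergence \cite{JM}, \cite{BdFFU}. One puts
$A_{V,B}(v)=A(v)-v(B)$. If $(V,B)$ is lc, this is nonnegative for all
$v$. We identify a prime divisor $P$ over $V$ with $\ord_P$, and use
the following facts.

\begin{enumerate}
\item[(V1)] Let $W\to V$ be a resolution and $\Sigma$ a reduced simple
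normal crossing divisor on $W$. The zero set of $A_{W,\Sigma}$ is the
finite cone complex $\QM(W,\Sigma)$ of valuations that are monomial
with respect to $\Sigma$. If $\Sigma$ contains the exceptional
divisors, $A$ is linear on each cone. For a nonzero ideal $\fra$, the
function $v\mapsto v(\fra)$ is continuous, and concave on each cone.
\item[(V2)] The set $\{v: A(v)\le1\}$ is compact. Indeed, if $v$ is in
this set and is centered on an affine open set $U$, then
$0\le v(h)\le 1/\lct(U;\divi h)$ for $0\neq h\in\OO(U)$. Now apply
Tychonoff's theorem and semicontinuity.
\end{enumerate}
A valuation lying in some $\QM(W,\Sigma)$ is \emph{quasi-monomial}.

Besides the minimal model program of \cite{BCHM}, the proofs of Theorem
\ref{thmA} and Corollaries \ref{corB} and \ref{corC} rely on three
theorems.

\begin{theorem}[{\cite[Theorems 1.1 and 1.11]{HMX}}]\label{acc}
If $I$ and $J$ satisfy the descending chain condition, then
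$\LCT_n(I,J)$ satisfies the ascending chain condition. If
$I=\frac1r\ZZ\cap[0,1]$, then $\LCT_n(I,\NN)$ contains its accumulation
points.
\end{theorem}

In particular, given $n$ and a finite set of coefficients, there is an
$\eps\in(0,\frac12)$ such that, for any $\QQ$-factorial $n$-fold $Y$
and effective $B$ with coefficients in that set,
\begin{equation}\label{round}
(Y,(1-2\eps)B)\ \text{lc}\quad\Longrightarrow\quad (Y,B)\ \text{lc}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.8]{Bir}}]\label{compl}
There is an integer $N=N(n)$ with the following property. Let $Y\to V$
be a projective birational morphism of $n$-folds, with $Y$ of Fano type
over $V$. Let $(Y,E)$ be lc, with $E$ reduced and $-(K_Y+E)$ nef over
$V$. Then over a neighborhood of any point of $V$ there is an
$E^+\ge E$ such that $(Y,E^+)$ is lc and $N(K_Y+E^+)\sim0$.
\end{theorem}

For a graded sequence of ideals $\frb_\bullet$, write
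$v(\frb_\bullet)=\inf_m v(\frb_m)/m=\lim_m v(\frb_m)/m$.

\begin{theorem}[{\cite[Theorem 1.1]{Xu}}]\label{xu}
Let $y$ be a point of positive codimension on a klt variety $Y$, and
let $\frb_\bullet$ be a graded sequence of $\frakm_y$-primary ideals of
$\OO_{Y,y}$ with finite log canonical threshold. Then among valuations
centered at $y$, the quotient $A_Y(u)/u(\frb_\bullet)$ attains its
minimum at a quasi-monomial valuation.
\end{theorem}

The case of a non-closed point reduces to that of a closed one in the
usual way. Lift a transcendence basis of the residue field to get a
subfield $K\subseteq\OO_{Y,y}$, extend scalars to $\overline K$, and
restrict the resulting valuation. Thresholds, log discrepancies and
quasi-monomiality are preserved by this algebraic base change.

We turn to the function $a(P;X,\Delta)$ on an affine variety $X$.

\begin{lemma}\label{cont}
The number $a(P;X,\Delta)$ is a non-increasing and continuous function
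of the coefficients of $\Delta$.
\end{lemma}

\begin{proof}
Let $D$ be a prime divisor and $c\ge0$, and choose $h$ with
$\divi h\ge D$. If $G$ is allowed for $\Delta+cD$, then $G+cD$ is
allowed for $\Delta$. If $G$ is allowed for $\Delta$, then
$G+c(\divi h-D)$ is allowed for $\Delta+cD$. Hence
\[
a(P;X,\Delta)-c\ord_P h\ \le\ a(P;X,\Delta+cD)\ \le\ a(P;X,\Delta).
\qedhere
\]
\end{proof}

For the rest of this section $\Delta$ is a $\QQ$-divisor. Running the
minimal model program over $X$ on a resolution gives a projective
birational morphism $V\to X$, with $V$ $\QQ$-factorial and terminal and
$K_V$ nef over $X$. Write $A=A_V$, let $\Delta_V$ be the strict
transform of $\Delta$, and let $\GG$ be the set of $\QQ$-divisors
$\Gamma\ge\Delta_V$ with $K_V+\Gamma\sim_\QQ0$. For $m$ divisible by the
Cartier indices of $K_V$ and $\Delta_V$, let $\fra_m$ be the product of
$\OO_V(-m\Delta_V)$ with the base ideal of $|-m(K_V+\Delta_V)|$. These
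ideals are nonzero, because $V$ is birational over an affine variety,
and they form a graded sequence. Put
\[
S(v)=v(\fra_\bullet)=\inf_{\Gamma\in\GG}v(\Gamma),\qquad
\varphi=A-S.
\]
Being an infimum of continuous functions, $S$ is upper semicontinuous.

\begin{lemma}\label{formula}
One has $a(P;X,\Delta)=\varphi(P)$ for every prime divisor $P$ over $X$.
\end{lemma}

\begin{proof}
Each $\Gamma\in\GG$ is the crepant pull-back of its image $\Delta+G$ on
$X$, so $a(P;X,\Delta)\ge\varphi(P)$.

Conversely, let $K_X+\Delta+G$ be $\RR$-Cartier. For $G$ with given
support this is a rational affine condition on the coefficients, so by
approximation we may take $G$ rational. Add to $G$ an effective
$\QQ$-divisor, $\QQ$-linearly equivalent to $-(K_X+\Delta+G)$, that
does not contain the center of $P$. We may then assume
$K_X+\Delta+G\sim_\QQ0$. The crepant pull-back $\Gamma$ has
$-\Gamma\sim_\QQ K_V$ nef over $X$. It is therefore effective by the
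negativity lemma, and lies in $\GG$.
\end{proof}

\begin{lemma}\label{approx}
For every $\eta>0$ there is a $\Gamma\in\GG$ such that
\[
S(P)\ \le\ \ord_P\Gamma\ \le\ S(P)+\eta A(P)
\]
for all prime divisors $P$ over $V$.
\end{lemma}

\begin{proof}
Let $W\to V$ be a resolution. As $V$ is terminal, $A_W\le A$. Take $k$
divisible, and let $\JJ_k$ be the asymptotic multiplier ideal on $W$ of
$\fra_\bullet$ with coefficient $k$. It is the multiplier ideal of
$(\fra_m\OO_W)^{k/m}$ for all sufficiently divisible $m$, so
\[
\ord_P\JJ_k\ >\ \tfrac km\ord_P\fra_m-A_W(P).
\]
Subadditivity \cite[\S11.2]{PAG} gives
$\fra_{kl}\OO_W\subseteq\JJ_k^{\,l}$ for all $l$, whence
$\ord_P\JJ_k\le kS(P)$. Thus
$\frac1m\ord_P\fra_m\le S(P)+\frac1kA(P)$.

Let $H$ be a general member of a finite-dimensional subsystem of
$|-m(K_V+\Delta_V)|$ with the same base ideal, and put
$\Gamma=\Delta_V+\frac1mH$. On a log resolution $W'$ of that ideal the
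moving part of $H$ is smooth, so its order along $P$ is at most
$A_{W'}(P)\le A(P)$. Therefore
$\ord_P\Gamma\le S(P)+(\frac1k+\frac1m)A(P)$.
\end{proof}

Suppose that $(X,\Delta)$ is potentially lc. For $\Gamma$ as in the
lemma, $(V,\frac1{1+\eta}\Gamma)$ is then lc. Letting $\eta\to0$, we
find that
\begin{equation}\label{SleA}
S(v)\le A(v)\quad\text{for every valuation $v$ centered on $V$.}
\end{equation}

\section{Proof of Theorem A}

We keep the notation $V,A,S,\varphi$ for a potentially lc pair
$(X,\Delta)$ of dimension $n$, with $\Delta$ rational. Fix $\eps$ so
that \eqref{round} holds for reduced divisors, and let $\DD$ be the set
of prime divisors $P$ over $V$, exceptional or not, with
$\varphi(P)<\eps$. The first step is to make finitely many of these
into lc places.

\begin{lemma}\label{models}
For each finite set $\EE\subseteq\DD$ there is a projective birational
morphism $f:Y\to V$ with the following properties. The variety $Y$ is
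$\QQ$-factorial and of Fano type over $V$. The members of $\EE$ are
divisors on $Y$, and include all the $f$-exceptional ones. If $E$ is
their sum, then $(Y,E)$ is lc and $-(K_Y+E)$ is semiample over $V$.
\end{lemma}

\begin{proof}
Take $\Gamma$ as in Lemma \ref{approx}, with $\eta$ small and rational.
The pair $(V,\frac1{1+2\eta}\Gamma)$ is klt, and the members of $\EE$
have log discrepancy less than $\eps$ with respect to it. By
\cite[Corollary 1.4.3]{BCHM} there is a $\QQ$-factorial model
extracting exactly the exceptional members of $\EE$. The crepant
boundary there is at least $(1-\eps)E$, and the model is of Fano type
over $V$.

Run a $-(K+E)$-minimal model program over $V$, and let $Y$ be the
result, on which $-(K_Y+E)$ is relatively semiample. Every step is
crepant for our klt pair. So $Y$ is of Fano type over $V$ and
$(Y,(1-\eps)E)$ is klt, whence $(Y,E)$ is lc by \eqref{round}. A
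divisor contracted by the program would belong to $\EE$, and so would
have negative log discrepancy with respect to $(Y,E)$. Hence none is
contracted.
\end{proof}

Set $\alpha_\EE=A_{Y,E}\ge0$. We have $K_Y+E=f^*K_V+F_\EE$, where
$F_\EE=\sum_{P\in\EE}A(P)P$. By semiampleness, for sufficiently
divisible $m$ the ideal
\[
\frc_\EE=\{h\in\OO_V:\ \ord_Ph\ge mA(P)\text{ for all }P\in\EE\}
\]
generates $\OO_Y(-mF_\EE)$. Therefore
\begin{equation}\label{alpha}
\alpha_\EE(v)=A(v)-v(F_\EE)=A(v)-\tfrac1m v(\frc_\EE).
\end{equation}
It follows that $\alpha_\EE\le A$, that $\alpha_\EE$ can only decrease
as $\EE$ grows, and that it is continuous and convex on each cone as in
(V1) on which $A$ is linear.

\begin{proposition}\label{main.prop}
For every $\theta>0$ there are a finite set $\EE\subseteq\DD$ and a
constant $M$ such that
\[
\alpha_\EE(P)\ \le\ \theta A(P)+M\varphi(P)
\]
for all prime divisors $P$ over $V$.
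\end{proposition}

We treat one valuation at a time, and then use compactness. The passage
to valuation ideals below comes from Jonsson and Musta\c t\u a
\cite{JM}. The combination of Diophantine approximation with bounded
complements is modeled on \cite{Xu} and \cite{BLX}.

\begin{lemma}\label{pointwise}
Let $v$ be a valuation with $A(v)=S(v)=1$. For every $\theta>0$ there
is a finite set $\EE\subseteq\DD$ with $\alpha_\EE(v)<\theta$.
\end{lemma}

\begin{proof}
Let $x\in V$ be the center of $v$, and work over the local ring
$(\OO,\frakm)$ of $V$ at $x$. Put
\[
\fra'_m=\{h\in\OO: v(h)\ge m\},\qquad S'(u)=u(\fra'_\bullet),\qquad
\varphi'=A-S'.
\]
Since $\fra_m\OO\subseteq\fra'_m$, we have $\varphi'\ge\varphi\ge0$ by
\eqref{SleA}. Also $\varphi'(v)=0$. Let $\DD'\subseteq\DD$ be the set
of prime divisors with center $x$ and $\varphi'<\eps$.

\smallskip
\emph{Step 1. Every quasi-monomial valuation $w$ centered at $x$ with
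$\varphi'(w)=0$ lies in a cone of monomial valuations spanned by
finitely many members of $\DD'$.}

Regard $w$ as a point in the relative interior of a cone as in (V1) on
which $A$ is linear. The function $\varphi'$ is finite, convex and
homogeneous there. Hence it is Lipschitz on a small rational polytope
around $w$ inside that relative interior. Given $\gamma>0$, Diophantine
approximation \cite[Lemma 3.7.7]{BCHM} writes $w$ as a convex
combination of points $w_j$ of this polytope, with $q_jw_j$ integral and
$\|w_j-w\|\le\gamma/q_j$ for suitable positive integers $q_j$. For small
$\gamma$ we get $\varphi'(q_jw_j)<\eps$. Each $q_jw_j$ is a positive
integer multiple of $\ord_{P_j}$ for a divisor $P_j$ with center $x$,
and so $P_j\in\DD'$.

\smallskip
\emph{Step 2. The set $Z$ of quasi-monomial valuations centered at $x$
with $A=1$ and $\varphi'=0$ is a compact subset of a single complex
$\QM(W,\Sigma)$.}

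Let $N$ be as in Theorem \ref{compl}, replaced by a multiple so that
$NK_V$ is Cartier. Consider the ideal
\[
\frd=\{h\in\OO:\ \ord_Ph\ge NA(P)\text{ for all }P\in\DD'\}.
\]
Choose an integer $l$ with $l\cdot v(\frakm)\ge1$. Then
$\frakm^{lm}\subseteq\fra'_m$, so for $P\in\DD'$
\[
A(P)\ <\ S'(P)+\eps\ \le\ (l+1)\ord_P\frakm .
\]
Thus $\frd\supseteq\frakm^{N(l+1)}$. As the quotient by this power has
finite length, $\frd$ is already cut out by a finite subset
$\EE_0\subseteq\DD'$.

Apply Theorem \ref{compl} to the model attached to $\EE_0$, and push
the complement forward to $V$. We obtain $h\in\OO$ such that
$(V,\frac1N\divi h)$ is lc at $x$, with $\ord_Ph=NA(P)$ for all
$P\in\EE_0$. Hence $h\in\frd$, and the function
$\chi(u)=A(u)-\frac1Nu(\frd)$ is nonnegative. By the definition of
$\frd$ it vanishes on $\DD'$. By Step 1 and convexity it vanishes on
$Z$.

Take a log resolution $W\to\Spec\OO$ of $\frd$, and let
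$\Sigma=\sum\Sigma_j$ contain the exceptional divisors and the zeroes
of $\frd$. Then
\[
\chi(u)=A_{W,\Sigma}(u)+\sum\chi(\Sigma_j)\,u(\Sigma_j),
\]
so $Z\subseteq\QM(W,\Sigma)$ by (V1). A valuation on $\Spec\OO$ with
$S'>0$ is centered at $x$. Therefore
\[
Z=\{u\in\QM(W,\Sigma):\ A(u)=1,\ S'(u)\ge1\},
\]
which is compact because $S'$ is upper semicontinuous.

\smallskip
\emph{Step 3. Choice of $\EE$.}

By Step 1 and convexity, each point of $Z$ is a zero of $\alpha_\EE$
for some finite $\EE\subseteq\DD'$. These functions are continuous on
$Z$ and decrease as $\EE$ grows. So Step 2 yields one finite set
$\EE=\{E_i\}\subseteq\DD'$ with $\alpha_\EE<\theta$ on all of $Z$. It
remains to find $w\in Z$ with $\alpha_\EE(w)=\alpha_\EE(v)$.

\smallskip
\emph{Step 4. Construction of $w$.}

Let $Y$ be the model attached to $\EE$, and let $y\in Y$ be the center
of $v$. Apply Theorem \ref{xu} on $Y$, with no boundary, to the ideals
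$\frb_m=\{h\in\OO_{Y,y}:v(h)\ge m\}$. Normalize the resulting
quasi-monomial valuation $w$ by $w(\frb_\bullet)=1$. Then
\begin{equation}\label{dominate}
A_Y(w)\le A_Y(v),\qquad w(h)\ge v(h)\ \text{ for all }h\in\OO_{Y,y}.
\end{equation}
The first inequality holds since $v(\frb_\bullet)\ge1$, and the second
since $h^k\in\frb_{\lfloor kv(h)\rfloor}$ for all $k$. As $Y$ is
$\QQ$-factorial, $w\ge v$ on every effective $\RR$-divisor on $Y$.

Put $\mu(u)=S'(u)-\sum S'(E_i)\,u(E_i)$. For $0\neq h\in\fra'_m$ the
divisor $\divi_Yh-m\sum S'(E_i)E_i$ is effective near $y$. Evaluate $w$
and $v$ on it, minimize over $h$, divide by $m$ and let $m\to\infty$.
This gives $\mu(w)\ge\mu(v)$. On the other hand,
\begin{equation}\label{change}
A(u)=A_Y(u)+\sum\big(A(E_i)-1\big)u(E_i),
\end{equation}
and hence
\[
\varphi'(u)=A_Y(u)-\sum\big(1-\varphi'(E_i)\big)u(E_i)-\mu(u).
\]
The coefficients $1-\varphi'(E_i)$ are positive. So no term on the
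right, taken with its sign, is larger at $w$ than at $v$. But
$\varphi'(w)\ge0=\varphi'(v)$. It follows that
\[
\varphi'(w)=0,\qquad A_Y(w)=A_Y(v),\qquad w(E_i)=v(E_i)\ \text{ for all }i.
\]
Now $A(w)=1$ by \eqref{change}, so $w\in Z$. Finally
$\alpha_\EE(v)=A_Y(v)-\sum v(E_i)=\alpha_\EE(w)<\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main.prop}]
Suppose the statement fails for some $\theta$. Then for each finite
$\EE\subseteq\DD$ and $M\ge1$ there is a rescaled divisorial valuation
$v$ with $A(v)=1$ and $\alpha_\EE(v)>\theta+M\varphi(v)$. Since
$\alpha_\EE\le A$ and $\varphi\ge0$, this valuation belongs to
\[
K(\EE,M)=\big\{v:\ A(v)\le1,\ \ S(v)\ge1-\tfrac1M,\ \
v(F_\EE)\le1-\theta\big\}.
\]
These sets are compact by (V2), \eqref{alpha} and the upper
semicontinuity of $S$, and they shrink as $\EE$ and $M$ grow. So they
have a common point $v$. By \eqref{SleA}, $A(v)=S(v)=1$. Then
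$\alpha_\EE(v)\ge\theta$ for every $\EE$, contradicting Lemma
\ref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $\eps$ so that \eqref{round} holds for the set consisting of $1$
and the coefficients of $\Delta$. Pick a $\QQ$-divisor $\Delta_1$ with
$(1-\eps)\Delta\le\Delta_1\le\Delta$. The pair $(X,\Delta_1)$ is
potentially lc, and we form $V,\GG,S,\varphi$ from it.

By Lemma \ref{cont} we may decrease $\Delta'$ slightly, and assume that
it is rational and that $a(P_0;X,\Delta')<0$ for some divisor $P_0$.
Fix an effective $\QQ$-divisor $T\sim_\QQ-K_V$ on $V$, and a rational
number $\theta\in(0,\frac12)$ with
\begin{equation}\label{theta}
a(P_0;X,\Delta')\ <\ -2\theta\ord_{P_0}T.
\end{equation}
Take $\EE$ and $M$ from Proposition \ref{main.prop}, with
corresponding model $f:Y\to V$ and divisor $E$. Write
\[
B=E+\Delta_Y,\qquad B'=E+\Delta'_Y,\qquad K_Y+\Theta=f^*K_V.
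\]

The plan is to show that $-(K_Y+B'+2\theta f^*T)$ has a good minimal
model, by exhibiting a positive multiple of it as a klt adjoint
divisor. Let $\delta\in(0,1)$ be a small rational number with
$\delta M\le1$. Choose $\eta<\theta\delta/2$ and $\Gamma\in\GG$ as in
Lemma \ref{approx}, and define $\Gamma_Y$ by
$K_Y+\Gamma_Y=f^*(K_V+\Gamma)$. Set
\[
\Psi=(1+\delta-2\theta\delta)\,\Gamma_Y-\delta B'+2\theta\delta\,\Theta.
\]
The three weights add up to one, so
\begin{equation}\label{adjoint}
K_Y+\Psi\ \sim_\QQ\ -\delta\,(K_Y+B'+2\theta f^*T).
\end{equation}

Each $P\in\EE$ has coefficient
$1-A_{V,\Gamma}(P)\ge1-\varphi(P)>1-\eps$ in $\Gamma_Y$, and therefore
$\Gamma_Y\ge(1-\eps)B$. The divisors $B'$ and $\Theta$ are supported on
$B$, and depend neither on $\delta$ nor on $\Gamma$. So if $\delta$ was
chosen small enough, then
\[
\Psi\ \ge\ (1-2\eps)B\ \ge\ 0.
\]
Next, on divisors over $Y$ we have $A_{V,\Gamma}\ge\varphi-\eta A$ and
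$A_{Y,B'}\le\alpha_\EE\le\theta A+M\varphi$. Since
$1\le1+\delta-2\theta\delta\le2$, this gives
\begin{align*}
A_{Y,\Psi}&=(1+\delta-2\theta\delta)A_{V,\Gamma}-\delta A_{Y,B'}
+2\theta\delta A\\
&\ge(1-\delta M)\varphi+(\theta\delta-2\eta)A\ >\ 0.
\end{align*}
Thus $(Y,\Psi)$ is klt.

Since $Y\to X$ is birational, \cite{BCHM} provides a $\QQ$-factorial
good minimal model $Y\dashrightarrow\overline Y$ of $(Y,\Psi)$ over
$X$. Denote push-forwards by a bar, and write $\overline T$ for the
push-forward of $f^*T$. The pair $(\overline Y,(1-2\eps)\overline B)$
is klt, so $(\overline Y,\overline B)$ is lc by \eqref{round}. We claim
that $(\overline Y,\overline{B'})$ is not lc. This will prove the
theorem, with $(\overline Y,\overline E)$ as the required model.

First note that $\ord_{P_0}\overline T\le\ord_{P_0}T$. Indeed, on a
common resolution $p:W\to V$, $q:W\to\overline Y$, the divisor
$R=p^*T-q^*\overline T$ is $q$-exceptional. Since $-T\sim_\QQ K_V$ is
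nef over $X$, the divisor $-R$ is $q$-nef. So $R\ge0$ by the negativity
lemma.

By \eqref{adjoint}, and because $X$ is affine,
$-(K_{\overline Y}+\overline{B'}+2\theta\overline T)$ is semiample.
Choose an effective $\QQ$-divisor $H$ in this $\QQ$-linear equivalence
class that does not contain the center of $P_0$, and put
$\Omega=\overline{B'}+2\theta\overline T+H$. Then
$K_{\overline Y}+\Omega\sim_\QQ0$, so $\Omega$ is the crepant pull-back
of its image on $X$. That image is at least $\Delta'$, as the
coefficients of $\Delta'$ are at most one. Hence
\[
a(P_0;X,\Delta')\ \ge\ A_{\overline Y,\Omega}(P_0)\ \ge\
A_{\overline Y,\overline{B'}}(P_0)-2\theta\ord_{P_0}T.
\]
Comparing with \eqref{theta}, we get
$A_{\overline Y,\overline{B'}}(P_0)<0$, as claimed.
\end{proof}

\section{Corollaries and Examples}

\begin{proof}[Proof of Corollary \ref{corB}]
Put $t=\lct(X,\Delta;D)$. By Lemma \ref{cont} the pair $(X,\Delta+tD)$
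is potentially lc, so its coefficients are at most one. Suppose that
$t=0$, or that some component of $D$ has coefficient one in
$\Delta+tD$. Then $t=(1-i)/j$ with $i\in I$ and $j\in J$, and this
number is realized as a threshold by a hyperplane in $\CC^n$.

Otherwise Theorem \ref{thmA} applies to $\Delta+tD$ and
$\Delta+(t+\eta)D$ for every small $\eta>0$. It yields a
$\QQ$-factorial lc pair with
\[
t\ \le\ \lct(Y,E+\Delta_Y;D_Y)\ <\ t+\eta.
\]
So $t$ lies in the closure of $\LCT_n(I,J)$. The ascending chain
condition passes to the closure of a set of real numbers, so (i) and
(iii) follow from Theorem \ref{acc}. Statement (ii) follows from (iii)
on clearing the denominators of $D$.
\end{proof}

For the global statement, let $X$ be normal and projective, let
$\Delta\ge0$, and fix an ample Cartier divisor $H$. For $s\in\RR$ put
\[
\psi_P(s)=\sup\{A_{X,\Delta+G}(P)\ :\ G\ge0,\ K_X+\Delta+G\sim_\RR sH\},
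\]
with $\sup\emptyset=-\infty$. The pair $(X,\Delta)$ is \emph{globally
potentially lc} if $\psi_P(s)\ge0$ for all $s>0$ and all prime divisors
$P$ over $X$. When $K_X+\Delta$ is $\RR$-Cartier, this is the condition
stated in the Introduction.

\begin{proof}[Proof of Corollary \ref{corC}]
Let $C=\Spec\bigoplus_{m\ge0}H^0(X,mH)$, and denote cones over divisors
by the subscript $C$. In view of Corollary \ref{corB}, it is enough to
show that $(X,\Delta)$ is globally potentially lc if and only if
$(C,\Delta_C)$ is potentially lc. Both conditions are preserved by
decreasing $\Delta$ and by increasing limits. For the global one, argue
as in Lemma \ref{cont}, with a member of some $|mH|$ in place of
$\divi h$. So we may assume that $\Delta$ is rational.

Let $\pi:\widetilde C\to X$ be the total space of $\OO_X(-H)$, whose
zero section $X_0$ is contracted by $\widetilde C\to C$. If
$K_X+\Delta+G\sim_\RR sH$, then $K_C+\Delta_C+G_C\sim_\RR0$, and the
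crepant boundary on $\widetilde C$ is
\begin{equation}\label{cone}
(1+s)X_0+\pi^*(\Delta+G).
\end{equation}

Assume first that $(X,\Delta)$ is globally potentially lc, and let $Q$
be a divisor over $C$. The restriction of $\ord_Q$ to $\CC(X)$ is
$c\cdot\ord_P$ for some divisor $P$ over $X$ and some $c\ge0$. Base
change to a smooth model of $X$ containing $P$. Near the center of $Q$,
the zero section and the pull-back of $P$ form a simple normal crossing
divisor, so \eqref{cone} gives
\[
A_{C,\Delta_C+G_C}(Q)\ \ge\ c\,A_{X,\Delta+G}(P)-s\ord_QX_0.
\]
Optimizing over $G$ and letting $s\to0^+$, we get
$a(Q;C,\Delta_C)\ge0$.

Conversely, assume that $(C,\Delta_C)$ is potentially lc. As in Lemma
\ref{formula}, its log discrepancies are computed by divisors of
sections of the graded modules $\OO_C(-m(K_C+\Delta_C))$. For a
$\CC^*$-invariant valuation, the order of a section is the least order
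of its homogeneous components. So for such valuations only boundaries
of the form $G_C$ are needed. Applied to $X_0$, this shows that
$\psi_P(s)>-\infty$ for all $s>0$. Applied to the monomial valuation
with weight $\lambda$ along $X_0$ and weight $1$ along the pull-back of
$P$, it shows that
\begin{equation}\label{legendre}
\sup_s\big(\psi_P(s)-\lambda s\big)\ \ge\ 0
\end{equation}
for every rational $\lambda\ge0$.

The function $\psi_P$ is concave, non-decreasing, bounded above, and
equal to $-\infty$ for $s\ll0$. The left side of \eqref{legendre} is
therefore finite and convex in $\lambda\ge0$, so the inequality holds
for all real $\lambda\ge0$. Given $s_0>0$, let $\lambda\ge0$ be the
slope of a supporting line to $\psi_P$ at $s_0$. The supremum is then
attained at $s_0$, whence $\psi_P(s_0)\ge\lambda s_0\ge0$.
\end{proof}

We next pass from divisors to ideals. For $X$ affine and potentially
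lc, and an ideal $0\ne\frb\subsetneq\OO_X$, let $\lct(X;\frb)$ be the
largest $t$ such that $a(P;X,0)\ge t\ord_P\frb$ for all $P$.

\begin{corollary}
The numbers $\lct(X;\frb)$ are rational, and in each dimension they
satisfy the ascending chain condition.
\end{corollary}

\begin{proof}
Let $n=\dim X$ and $t=\lct(X;\frb)$, and use the notation of \S1 with
$\Delta=0$. We have $t\le\lct(V;\frb\OO_V)\le n$, the last inequality
by \cite[Theorem 18.22]{Kol}. Let $D$ be the sum of the divisors of $n$
very general linear combinations of generators of $\frb$. By Corollary
\ref{corB} it suffices to show that $\lct(X,0;D)=t/n$.

Since $D$ is Cartier, $a(P;X,cD)=\varphi(P)-c\ord_PD$. As
$\ord_PD\ge n\ord_P\frb$, we get $\lct(X,0;D)\le t/n$. For the other
inequality, take $\Gamma_k$ as in Lemma \ref{approx} with $\eta=1/k$,
so that
\[
\ord_P\Gamma_k+t\ord_P\frb\ \le\ (1+\tfrac1k)A(P)\quad\text{for all }P.
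\]
Because $t/n\le1$, Bertini's theorem on a log resolution shows that
this remains true with $\frac tn\ord_PD$ in place of $t\ord_P\frb$. A
very general $D$ works for all $k$ at once. Letting $k\to\infty$ gives
$\frac tn\ord_PD\le\varphi(P)$.
\end{proof}

Theorem \ref{thmA} also allows several coefficients to move
independently. The \emph{rational envelope} of $b\in\RR^m$ is the
smallest affine subspace defined over $\QQ$ that contains $b$.

\begin{corollary}
Given $n$ and $b\in(0,1]^m$, there is a neighborhood $U$ of $b$ in its
rational envelope with the following property. Let $D_1,\dots,D_m$ be
reduced divisors without common components on a normal affine $n$-fold
$X$. If $(X,\sum b_iD_i)$ is potentially lc, then so is
$(X,\sum b'_iD_i)$ for every $b'\in U$.
\end{corollary}

\begin{proof}
For ordinary lc pairs this statement is \cite[Theorem 5.6]{HLS}. Apply
it to the vector $(1,b)$, and shrink $U$ so that it lies in $(0,1]^m$.
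A counterexample would then contradict Theorem \ref{thmA}.
\end{proof}

The following example is of the kind constructed in \cite{Urb} and
\cite{BdFF}. It shows that rationality in Corollary \ref{corB} cannot
be deduced from rationality of discrepancies.

\begin{example}\label{ex}
Let $L_1,L_2$ be ample divisors on an abelian surface, with $L_2-L_1$
ample, and set
\[
\mu=\inf\{j:\ jL_2-L_1\text{ is nef}\}\ <\ 1.
\]
This is the larger root of $(jL_2-L_1)^2=0$, and we choose the data so
that it is irrational. Let
\[
X=\Spec\bigoplus_{i,j\ge0}H^0(iL_1+jL_2).
\]
The total space $V$ of $\OO(-L_1)\oplus\OO(-L_2)$ is a small resolution
of $X$. The two line subbundles give a normal crossing divisor
$D_1+D_2\sim-K_V$, so $X$ is potentially lc.

The sections of $-mK_V$ form the sum of the spaces $H^0(iL_1+jL_2)$
with $i,j\ge-m$. Those in the summand $(i,j)$ vanish to order $i+j+2m$
along the exceptional divisor $P$ of the blow-up of the zero section.
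Since $A_V(P)=2$,
\[
a(P;X,0)=\max\{-i-j\ :\ i,j\in\RR_{\ge-1},\ iL_1+jL_2\text{ nef}\}=1-\mu.
\]
This is irrational. In particular the anticanonical algebra of $X$ is
not finitely generated. \qed
\end{example}

The models in the proof of Corollary \ref{corB} vary with $\eta$, which
leaves the following open.

\begin{question}
If $X$ is potentially log canonical, is $\lct(X;\frb)$ always equal to
$a(P;X,0)/\ord_P\frb$ for some prime divisor $P$, provided that the
threshold is positive?
\end{question}

\end{document}
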